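\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Tilde and Petersen-type geometries of rank at least six]
{Tilde and Petersen-type geometries of rank at least six are controlled by their residues of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the global group from the classification of tilde and Petersen-type geometries in all ranks above five. If such a geometry has rank $n\ge6$ and each of its residues of rank $4$ is $2$-covered by a flag-transitive geometry, then it is $2$-covered by the tilde geometry of $3^{[{n\atop2}]_2}\cdot\SP_{2n}(2)$. The bound on the rank of the sporadic geometries comes from a parity identity in the geometry of $M_{22}$, summed over a $3\times3\times3$ array. We also prove, with no further hypothesis, that all Petersen-type geometries of rank $3$ are finite.
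\end{abstract}
\maketitle

\section{Introduction}

Geometries are residually connected and have types $1,\dots,n$. We consider string diagrams in which the residues of type $\{i,i+1\}$, $i<n-1$, are projective planes of order $2$. In a \emph{$P$-geometry} the residues of type $\{n-1,n\}$ consist of the edges and vertices of the Petersen graph. In a \emph{$T$-geometry} they are copies of the tilde geometry, the triple cover of the generalized quadrangle for $\SP_4(2)$.

By a \emph{residue of rank $k$} we always mean the residue of a flag of type $\{1,\dots,n-k\}$. It is again a $P$- or $T$-geometry. A \emph{$2$-covering} is a surjective morphism which restricts to an isomorphism on the residue of every flag of corank $2$.

Ivanov and Shpectorov classified the flag-transitive $P$- and $T$-geometries. The result was announced in \cite{IS2}, and \cite{Iv1,IS3} contain a full account. Their list is recalled in Table~1, where $\G(G)$ is entered as $G$ and $T_0(n)$ is the geometry of $3^{[{n\atop2}]_2}\cdot\SP_{2n}(2)$.

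\begin{table}[h]
\caption{The flag-transitive geometries}
\begin{tabular}{|c|l|l|}
\hline
rank & $P$-geometries & $T$-geometries\\ \hline
$3$ & $M_{22}$, \ $3\cdot M_{22}$ & $M_{24}$, \ $He$, \ $T_0(3)$\\
$4$ & $M_{23}$, \ $Co_2$, \ $3^{23}\cdot Co_2$, \ $J_4$ & $Co_1$, \ $T_0(4)$\\
$5$ & $BM$, \ $3^{4371}\cdot BM$ & $M$, \ $T_0(5)$\\
$n\ge6$ & none & $T_0(n)$\\ \hline
\end{tabular}
\end{table}

Call a geometry \emph{standard} if it is $2$-covered by a flag-transitive one. Residues of standard geometries are standard. We obtain the last row of the table without assuming that the geometry has any automorphisms.

\begin{main}
Let $\G$ be a $P$- or $T$-geometry of rank $n\ge6$ whose residues of rank $4$ are all standard. Then $\G$ is a $T$-geometry and is $2$-covered by $T_0(n)$.
\end{main}

The residues need not be isomorphic to each other, and $\G$ is not assumed to be finite. The geometries of $BM$ and $M$ show that $6$ cannot be lowered. The theorem has the following consequence, which parallels Tits's local criterion for buildings \cite{Tit}.

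\begin{corollary}\label{local}
A $P$- or $T$-geometry of rank at least $5$ is standard if and only if its residues of rank $5$ are standard.
\end{corollary}

For $P$-geometries we can also trade the knowledge of the residues of rank $4$ for their uniformity.

\begin{theorem}\label{uniform}
A $P$-geometry whose residues of rank $3$ are standard, and whose residues of rank $4$ are pairwise isomorphic, has rank at most $5$.
\end{theorem}

One would like to know that \emph{every} $P$- or $T$-geometry is standard. We do not prove this. Apart from Proposition~\ref{sympl}, we do not classify the geometries of rank $3$, $4$ or $5$. With no hypothesis at all we prove only the following.

\begin{theorem}\label{finite}
The derived graph of a $P$-geometry of rank $3$ has diameter at most $8$. In particular these geometries are finite, and there are finitely many of them.
\end{theorem}

The earlier group-free results known to us concern ranks $3$ and $4$. Hall and Shpectorov \cite{HS} characterized $\G(M_{22})$ and $\G(3\cdot M_{22})$ by two additional axioms: two lines meet in at most one point, and three pairwise collinear points lie in a plane. Cooperstein and Shpectorov \cite{CS} characterized $\G(Co_2)$ in a similar way among the geometries with point residues $\G(M_{22})$. In higher rank, the classification and its extensions to locally projective graphs \cite{IS4,Iv2} work with amalgams of stabilizers. In \cite{IS2} rank $6$ is excluded by first identifying the geometries of rank $5$ and then showing that the sporadic ones have no natural representation.

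Our proof does not use $BM$ or $M$. In Sections 3 and 4 we attach a number $\omega\in GF(2)$ to each residue of rank $4$ of a $P$-geometry, and we prove an identity in $\G(M_{22})$. In Section 5 this identity is summed to show that $\omega$ cannot be constant in rank $6$. The summation is a parity argument of the kind familiar from Mermin's square \cite{Mer}. In Section 6 we show that $\omega$ is constant when the residues of rank $4$ are standard. Section 7 treats $T$-geometries, and Section 8 completes the proofs.

\section{The geometries}

Vector spaces are over $GF(2)$. A $k$-space has dimension $k$, and $U^\#=U\setminus\{0\}$. Elements of types $1,2,3$ are \emph{points, lines, planes}. Elements of types $n-1$ and $n$ are \emph{edges} and \emph{vertices}. An edge has two vertices in a $P$-geometry and three in a $T$-geometry. The \emph{derived graph} joins two vertices if they lie on a common edge.

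An element of type $i$ may be viewed as an $i$-space whose subspaces are the incident elements of smaller type. For a vertex $x$ let $V(x)$ be the dual of the $n$-space $x$. A $k$-space $U\le V(x)$ corresponds to an element of type $n-k$, and so to a residue $\Sigma(x,U)$ of rank $k$. For each vertex $z$ of this residue we have the corresponding subspace $U_z\le V(z)$, and $V(z)/U_z=V(x)/U$. In particular the edges at $x$ are the vectors $u\in V(x)^\#$. We use the same letter $u$ at every vertex of the edge.

It is convenient to allow slightly more general objects than $P$-geometries. A \emph{$P$-system} of rank $n$ is a graph with the following data:
\begin{itemize}
\item an $n$-space $V(x)$ at each vertex $x$, and a bijection $u\mapsto x^u$ from $V(x)^\#$ to the neighbours of $x$;
\item an identification $V(x)/\la u\ra=V(x^u)/\la u\ra$ for each edge.
\end{itemize}
A subspace $U\le V(x)$ can be transported along any edge $u\in U^\#$. The pairs $(z,U_z)$ reached by repeated transport form the \emph{residue} $\Sigma(x,U)$. We require that for every $2$-space $L$ the residue $\Sigma(x,L)$ be a Petersen graph, and that transport around its cycles be trivial on $V(x)/L$. A \emph{$2$-covering} of $P$-systems is a covering of graphs which preserves the data and is bijective on these Petersen graphs. The derived graph of a $P$-geometry is a $P$-system.

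\subsection*{Known facts}
Besides the rows of Table~1 for ranks $3$ and $4$, we use the following properties of the examples. See \cite[Table 1]{IS2}, \cite{IS1,IS3}, \cite[Chapters 3, 4, 6]{Iv1} and \cite[\S11.4]{BCN}. A $GF(2)$-valued function on the points is \emph{linear} if it sums to $0$ on every line. Linear functions form the dual of the universal natural module.

\begin{itemize}
\item[(K1)] The geometries $\G(3\cdot M_{22})$, $\G(M_{24})$ and $T_0(k)$, $k\ge3$, are $2$-simply connected. In $\Aut T_0(k)$, $k\ge2$, the stabilizer of a vertex $x$ is the same as in $\SP_{2k}(2)$. It induces $GL(V(x))$, and the kernel is the group of symmetric bilinear forms on $V(x)$. This kernel acts on $\Sigma(x,U)$ through restriction of forms to $U$.

\item[(K2)] The geometries $\G(M_{23})$ and $\G(J_4)$ have no nonzero linear functions. Those on $\G(M_{22})$ form an $11$-space, and those on $\G(3^{23}\cdot Co_2)$ are invariant under $O_3$. In $\G(M_{22})$ and $\G(Co_2)$ every point has value $1$ under some linear function.

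\item[(K3)] The geometry $\G(M_{22})$ has $231$ points. The group $\Aut M_{22}$, of order $887040$, is distance-transitive on its derived graph, and the stabilizer of a vertex $x$ induces $GL(V(x))$. The elements fixing $x$ and all its neighbours form a group $K(x)$ of order $16$. Those fixing all vertices at distance at most $2$ form a group $\la\kappa_x\ra$ of order $2$. Here $\kappa_x\notin M_{22}$, and $\kappa_x\ne\kappa_y$ for adjacent $x,y$.

\item[(K4)] The geometries $\G(M_{22})$ and $\G(Co_2)$ are the quotients of $\G(3\cdot M_{22})$ and $\G(3^{23}\cdot Co_2)$ by $O_3$. The stabilizer of a point in $O_3(3^{23}\cdot Co_2)$ induces $O_3(3\cdot M_{22})$ on the residue of that point. The stabilizer of a point $p$ in $Co_2$ is $2^{10}{:}\Aut M_{22}$, and its normal subgroup $2^{10}$ acts faithfully on the points collinear with $p$.

\item[(K5)] The geometry $\G(Co_1)$ has a subgeometry $\G(Co_2)$, whose residues of rank $2$ are Petersen graphs inside tilde geometries. Call these graphs, and their images under automorphisms of the tilde geometry, \emph{admissible}. Four admissible subgraphs pass through each vertex $x$ of the tilde geometry. Each chooses a neighbour of $x$ on each of the three edges at $x$, and any two of the four choices differ on exactly two edges. Finally, for every vertex $x$ of $\G(Co_1)$ and every linear form $f$ on $V(x)$, some element of $Co_1$ fixes $x$ and all edges $u$ at $x$, and interchanges the other two vertices of $u$ exactly when $f(u)=1$.
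\end{itemize}

In (K3) the vertices are the octads which miss a fixed pair of coordinates. The element $\kappa_x$ fixes the octad $x$ pointwise and interchanges the two coordinates.

\subsection*{The Petersen graph}
A \emph{cycle} is an element $\gamma$ of the cycle space, which has dimension $6$. We write $|\gamma|$ for its number of edges modulo $2$. A $k$-path has $k$ edges. The vertices at distance $2$ from $x$ form a hexagon $H_x$. The two halves of its bipartition are the \emph{classes at $x$}, and each neighbour of $x$ is adjacent to one vertex of each class. The following are checked directly.
\begin{itemize}
\item[(P1)] The hexagons are the ten $H_x$. They are induced subgraphs, they span the even cycles, and every $3$-path lies in one of them.
\item[(P2)] The nonzero cycles which avoid the vertices of a $2$-path with middle vertex $x$ are $H_x$ and two pentagons with sum $H_x$.
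\item[(P3)] A $3$-path lies in a unique pentagon. The complementary pentagon is the only nonzero cycle which avoids the vertices of the path.
\end{itemize}

\section{Sections}

Fix a $P$-system. A \emph{lift} along an edge $u$ at $x$ is a linear map $V(x)\to V(x^u)$, $v\mapsto v^u$, which has kernel $\la u\ra$ and induces the given identification. Once lifts are chosen, we put
\[
x^{uv}=(x^u)^{v^u},\qquad w^{uv}=(w^u)^{v^u}
\]
for independent $u,v\in V(x)$ and any $w\in V(x)$. The vertices $x^{uv}$ and $x^{vu}$ lie on the hexagon $H_x$ of $\Sigma(x,\la u,v\ra)$. Put $c_x(u,v)=0$ if they are in the same class, and $c_x(u,v)=1$ otherwise. Thus $c_x(u,v)=1$ exactly when they are adjacent in this Petersen graph. Replacing $v^u$ by $v^u+u$ changes $c_x(u,v)$.

Let $\Sigma=\Sigma(x,L)$, where $\dim L=2$. A \emph{section} over $\Sigma$ is a family of vectors $\sigma(z)\in V(z)$, $z\in\Sigma$, such that the vectors at the two ends of each edge $u$ of $\Sigma$ agree modulo $u$. Their common image in $V(x)/L$ is the \emph{direction} of $\sigma$. Sections form a vector space. We identify the sections of direction $0$ with the cycles: $\gamma(z)$ is $0$ if $z$ is not on $\gamma$, and otherwise it is the third edge of $\Sigma$ at $z$.

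If $\sigma$ has nonzero direction and $d=\sigma(x)$, define
\begin{equation}\label{phi}
\phi(x,\sigma)=\sum_{u\in L^\#}\bigl(c_x(u,d)+[\sigma(x^u)\ne d^u]\bigr)\in GF(2),
\end{equation}
where the bracket is $1$ if the statement in it is true and $0$ otherwise. This does not depend on the lifts. Indeed, for $u\in L^\#$ let $m_u\in V(x^d)$ be the vector over $u$ which leads from $x^d$ to the class containing $(x^u)^{\sigma(x^u)}$, in the graph $\Sigma(x,\la u,d\ra)$. Then $m_u+u^d$ is $d$ times the $u$-th term of \eqref{phi}. Hence
\begin{equation}\label{m}
\sum_{u\in L^\#}m_u=\phi(x,\sigma)\,d .
\end{equation}

Consider the following condition.
\begin{itemize}
\item[(R1)] Over every $\Sigma(x,L)$ there are sections of all directions. For a section $\sigma$ of nonzero direction, $\phi(\sigma):=\phi(z,\sigma)$ is independent of the vertex $z$, and $\phi(\sigma+\gamma)=\phi(\sigma)+|\gamma|$ for every cycle $\gamma$.
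\end{itemize}

Assume (R1). Choose lifts, and let $u,v,w\in V(x)$ be independent. In $\Sigma(x,\la u,v\ra)$ prescribe the values
\[
w^v,\quad w,\quad w^u,\quad w^{uv}\qquad\text{on the $3$-path}\qquad x^v,\quad x,\quad x^u,\quad x^{uv}.
\]
There are $2^5$ compatible assignments of direction $w$ on this path, and $2^6$ sections of direction $w$. By (P3) each assignment therefore extends to exactly two sections. They differ by the pentagon $\Pi(u;v)$ which avoids the path. Let $\sigma(u;v,w)$ be the extension with $\phi=0$.

The sections $\sigma(u;v,w)$ and $\sigma(v;u,w)$ agree on $x^v,x,x^u$, and they differ by an even cycle. By (P2),
\begin{equation}\label{b}
\sigma(u;v,w)+\sigma(v;u,w)=b(u,v;w)\,H_x
\end{equation}
for some $b(u,v;w)\in GF(2)$. We call the system \emph{regular} if it satisfies (R1) and the following condition.
\begin{itemize}
\item[(R2)] For all $x$, all independent $u,v,w\in V(x)$ and all lifts,
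\[
\sum b(u,v;w)=1+\sum\bigl(c_x(v,w)+c_{x^u}(v^u,w^u)\bigr),
\]
where both sums run over the three cyclic permutations of $(u,v,w)$.
\end{itemize}

Both conditions involve only residues of rank $3$. Sections and the numbers $c$, $\phi$, $b$ are unchanged on passing to a $2$-cover. So a system is regular if and only if any given $2$-cover of it is regular.

\begin{lemma}\label{omega}
In a regular $P$-system let $U=L\oplus B\le V(x)$, where $L$ and $B$ are $2$-spaces. Let $\tau_1,\tau_2,\tau_3$ be sections over $\Sigma(x,L)$ with sum $0$, whose directions are the nonzero vectors of $U/L$. Then, for any lifts,
\[
\phi(\tau_1)+\phi(\tau_2)+\phi(\tau_3)=\sum_{u\in L^\#,\ v\in B^\#}c_x(u,v).
\]
This number depends only on the residue $\Sigma(x,U)$.
\end{lemma}

\begin{proof}
Two choices of the $\tau_i$ differ by three cycles with sum $0$. By (R1) the left side is the same for both. Every vector of $L$ is the value of a cycle at $x$, so we may index the sections by $v\in B^\#$ and assume $\tau_v(x)=v$. Now add \eqref{phi} over $v$. For fixed $u$ the three vectors $\tau_v(x^u)+v^u$ lie in $\la u\ra$ and have sum $0$, so the brackets cancel. This gives the formula.

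The right side is symmetric in $L$ and $B$. Any two $2$-spaces of $U$ have a common complement, so the value does not depend on $L$. The left side is unchanged when $x$ is moved along an edge in $L$, and every edge in $U$ lies in some $L$.
\end{proof}

We denote this number by $\omega$. It is an isomorphism invariant of the residue of rank $4$, and it is unchanged on passing to a $2$-cover.

\section{The geometry of $M_{22}$}

\begin{proposition}\label{m22}
The geometry $\G(M_{22})$ is regular. Hence so is every $P$-geometry whose residues of rank $3$ are standard.
\end{proposition}

\begin{proof}
The second statement follows from the first, because $\G(3\cdot M_{22})$ is a $2$-cover of $\G(M_{22})$. Put $A=\Aut M_{22}$.

An element of $K(x)$ acts on $V(x^u)$ by $v^u\mapsto v^u+f(u,v)u$, where $f$ is linear in $v$. For independent $u,v$ we have $f(u,v)=1$ exactly when the element interchanges the two classes at $x$ in $\Sigma(x,\la u,v\ra)$. So $f$ is an alternating form. By (K3), $K(x)/\la\kappa_x\ra$ is the group of all eight alternating forms on $V(x)$. In particular the stabilizer of a Petersen residue $\Sigma$ induces a transposition on it. Being flag-transitive on $\Sigma$, it induces $S_5$.

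\smallskip
\emph{Step 1: condition \textup{(R1)}.}
Let $\Sigma=\Sigma(x,L)$ be the residue of the point $p$. By (K2) some linear function has value $1$ at $p$. Its restrictions to the vertices of $\Sigma$ form a section of nonzero direction.

Let $\sigma$ be any section of nonzero direction. The element $\kappa_x$ fixes $\Sigma$ pointwise, and it fixes the values of $\sigma$ at $x$ and at its neighbours. So $\kappa_x\sigma+\sigma$ is $0$ or $H_x$. Suppose it is $0$. Then $\kappa_x$ is trivial on $V(z)$ for $z\in H_x$. As $\kappa_x$ is central in the stabilizer of $x$, the same holds for all $z$ at distance $2$ from $x$. This gives $\kappa_x=\kappa_y$ for the neighbours $y$ of $x$, contrary to (K3). Therefore
\begin{equation}\label{kappa}
\kappa_z\sigma=\sigma+H_z\qquad(z\in\Sigma).
\end{equation}

These $\kappa_z$ fix $x$, so they preserve $\phi(x,\cdot)$. By (P1), $\phi(x,\sigma+\gamma)=\phi(x,\sigma)$ for even $\gamma$. A pentagon which avoids $x$ contains exactly one neighbour of $x$, so by \eqref{phi} adding it changes $\phi(x,\cdot)$. Thus $\phi(x,\sigma+\gamma)=\phi(x,\sigma)+|\gamma|$ for all $\gamma$.

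A subgroup of index at most $2$ in the stabilizer of $\Sigma$ preserves $\sigma$ modulo even cycles. This subgroup is transitive on the vertices of $\Sigma$. Hence $\phi(x,\sigma)$ does not depend on $x$.

\smallskip
\emph{Step 2: the sign of a section.}
Consider the $231\cdot32$ pairs $(\Sigma,\sigma)$ with $\phi(\sigma)=0$. By \eqref{kappa} and (P1), $A$ is transitive on them, and the stabilizer $S$ of a pair induces $S_5$ on $\Sigma$. Since $|S|=120$, we have $S\cong S_5$. We claim that $S\le M_{22}$. It is enough to find an element of $S\cap M_{22}$ which acts on $\Sigma$ as a transposition.

Let $\Sigma=\Sigma(x,L)$, $d=\sigma(x)$ and $y=x^d$. The element $\kappa_y$ lies in $K(x)\setminus\la\kappa_x\ra$. It fixes pointwise the graphs $\Sigma(x,\la u,d\ra)$, $u\in L^\#$, because they contain $y$. So its alternating form has radical $\la d\ra$, and $\kappa_y$ acts on $\Sigma$ as the transposition which interchanges the classes at $x$. It also fixes the values of $\sigma$ at $x$ and at its neighbours. Hence $\kappa_y\sigma+\sigma$ is $0$ or $H_x$.

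Suppose that $\kappa_y\sigma=\sigma$. Take $u\in L^\#$, and put $z=x^u$ and $r=z^{\sigma(z)}$. Let $u,e,e'$ be the edges of $\Sigma$ at $z$. Applying \eqref{m} at $z$, we obtain vectors in $V(r)$ with $m_u+m_e+m_{e'}=0$. The element $\kappa_y$ fixes $z$ and $r$ and interchanges $e$ and $e'$. As it fixes $\sigma$, it interchanges $m_e$ and $m_{e'}$. So
\[
m_u=m_e+\kappa_ym_e .
\]
In $\Sigma(x,\la u,d\ra)$ the $3$-path $y,x,z,r$ is completed to a pentagon by a vertex $r^a$ adjacent to $y$. Now $\kappa_y$ is trivial on $V(r^a)$, and hence on $V(r)/\la a\ra$. It follows that $m_u=a$. But by definition $m_u$ leads to a vertex in the same class at $z$ as $y$, and such a vertex is not adjacent to $y$. This is a contradiction.

Thus $\kappa_y\sigma=\sigma+H_x$. By \eqref{kappa}, the element $\kappa_x\kappa_y\in M_{22}$ fixes $\sigma$, and it acts on $\Sigma$ as a transposition. This proves the claim.

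It follows that $M_{22}$ has two orbits on our pairs. Label them by $\sgn\sigma\in GF(2)$. Since $\kappa_z\notin M_{22}$, adding a hexagon to $\sigma$ changes $\sgn\sigma$.

\smallskip
\emph{Step 3: condition \textup{(R2)}.}
Put $\theta(u;v,w)=\sgn\sigma(u;v,w)$. By \eqref{b} we have $b(u,v;w)=\theta(u;v,w)+\theta(v;u,w)$. So (R2) follows by cyclic summation from
\begin{equation}\label{theta}
\theta(u;v,w)+\theta(u;w,v)=1+c_x(v,w)+c_y(v^u,w^u),\qquad y=x^u .
\end{equation}

Changing $w^v$ changes $\sigma(u;v,w)$ by a nonzero even cycle which avoids $x,y,x^{uv}$. By (P2) this cycle is $H_y$, so both sides of \eqref{theta} change. In the same way, changing $w^{uv}$ adds $H_x$ to $\sigma(u;v,w)$ and changes both sides. We may therefore assume that $c_x(v,w)=c_y(v^u,w^u)=0$.

Let $P=\la v,w\ra$. The lifts of $v$ and $w$ along each other now lead to one class $t$ at $x$ in $\Sigma(x,P)$. Likewise those of $v^u$ and $w^u$ lead to one class $t'$ at $y$ in $\Sigma(y,P^u)$. For every ordered basis $(a,a')$ of $P$, define $\theta(u;a,a')$ using lifts which lead to $t$ and $t'$.

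The even cycle $\sigma(u;a,a')+\sigma(u;a,a+a')$ has the values $0,a,a^u,0$ on the path $x^a,x,y,x^{ua}$. By (P1), the hexagon through the path $x^{u+a},x,y,y^{u+a^u}$ has the same values. By (P3) the two cycles coincide. Thus
\[
\theta(u;a,a+a')=\theta(u;a,a')+1 .
\]

The stabilizer of $x$, $y$ and $P$ in $A$ induces $GL(P)$. Moreover $K(x)$ is transitive on the four complements to $\la u\ra$ in $V(y)$. So some element $g$ of odd order fixes $x$, $y$, $P$ and $P^u$, and maps $v\mapsto w\mapsto v+w$. Having odd order, $g$ lies in $M_{22}$ and fixes $t$ and $t'$. Hence
\[
\theta(u;v,w)=\theta(u;w,v+w)=\theta(u;w,v)+1,
\]
which is \eqref{theta}.
\end{proof}

\section{The bound on the rank}

\begin{theorem}\label{cube}
A regular $P$-system in which $\omega$ is constant has rank at most $5$.
\end{theorem}

\begin{proof}
Suppose that $V(x)$ contains a direct sum $D_1\oplus D_2\oplus D_3$ of $2$-spaces. Choose lifts along all edges at $x$ and at its neighbours. We add (R2) over the $27$ triples $(u,v,w)\in D_1^\#\times D_2^\#\times D_3^\#$.

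On the right side, fix $u$. By Lemma~\ref{omega}, each of $c_x(v,w)$ and $c_{x^u}(v^u,w^u)$ has sum $\omega$ over $v$ and $w$. These two contributions cancel. The same happens for the cyclic permutations. So the right side has sum $27=1$.

On the left side, fix $u$ and $v$. The sum of the three sections $\sigma(u;v,w)$, $w\in D_3^\#$, is a cycle $\gamma$. Since lifts are linear, $\gamma$ avoids the path $x^v,x,x^u,x^{uv}$. So $\gamma$ is $0$ or $\Pi(u;v)$. Adding $\gamma$ to one of the three sections gives three sections with sum $0$, whose values of $\phi$ are $0,0,|\gamma|$. By Lemma~\ref{omega}, $|\gamma|=\omega$, and so $\gamma=\omega\,\Pi(u;v)$. The same holds with $u$ and $v$ interchanged. Now \eqref{b} gives
\[
\Bigl(\sum_w b(u,v;w)\Bigr)H_x=\omega\bigl(\Pi(u;v)+\Pi(v;u)\bigr).
\]
If $c_x(u,v)=1$, the two $3$-paths lie in one pentagon, and $\Pi(u;v)=\Pi(v;u)$. Otherwise $\Pi(u;v)\ne\Pi(v;u)$, and their sum is $H_x$ by (P2). Hence
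\[
\sum_w b(u,v;w)=\omega\bigl(1+c_x(u,v)\bigr).
\]
Adding over $u$ and $v$ and using Lemma~\ref{omega} again, we get $\omega(9+\omega)=0$. The same happens for the cyclic permutations. So the left side has sum $0$, a contradiction.
\end{proof}

\section{Natural representations}

It remains to exclude $P$-geometries in which the residues of rank $4$ have different values of $\omega$.

\begin{proposition}\label{constant}
Let $\G$ be a $P$-geometry of rank at least $5$ whose residues of rank $4$ are standard. Then $\omega$ is constant.
\end{proposition}

\begin{proof}
By Proposition~\ref{m22}, $\G$ is regular. By connectedness we may assume that it has rank $5$. Then $\omega$ is a function on the points.

\smallskip
\emph{Step 1: $\omega$ is linear up to a constant.}
The residue of a plane $a$ is a Petersen graph, and the directions of sections over it are the linear forms $d$ on $a$. Choose sections $\tau_d$ which depend linearly on $d$. Attach the number $\phi(\tau_d)$ to the line $\ker d$ of $a$. By Lemma~\ref{omega}, for a point $p$ of $a$ the value $\omega(p)$ is the sum of the three numbers attached to the lines through $p$. Hence the sum of $\omega$ over any line of $a$ is the sum of all seven numbers.

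By connectedness, $\omega$ has the same sum $\varepsilon$ over all lines of $\G$. So $\lambda=\omega+\varepsilon$ is a linear function. It vanishes on some line, as every plane contains such a line. We shall prove:
\begin{itemize}
\item[$(*)$] if $\lambda$ vanishes on a line $\ell$, then it vanishes on every plane through $\ell$.
\end{itemize}
The incidence graph of lines and planes is connected, so $(*)$ implies $\lambda=0$.

Let $\lambda$ vanish on $\ell$. For each point $q$ of $\ell$, it induces a linear function on $\res(q)$. It also induces a linear function $a\mapsto\lambda(a)$ on the residue of $\ell$, whose points are the planes $a$ through $\ell$. If one of the three residues $\res(q)$ is $2$-covered by $\G(M_{23})$ or $\G(J_4)$, then $(*)$ follows from (K2).

So assume that all three are $2$-covered by $X=\G(3^{23}\cdot Co_2)$. We pull everything back to the universal $2$-cover $Y\cong\G(3\cdot M_{22})$ of the residue of $\ell$. For each $q$ we can identify $Y$ with the residue of a point of $X$. Let $\zeta$ generate $O_3(\Aut Y)$. By (K2) and (K4), $\lambda(\zeta a)=\lambda(a)$ for all points $a$ of $Y$.

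A \emph{section over $Y$} assigns to each vertex of $Y$ a linear form on its image in $\G$, so that these forms agree on common edges. Its direction is the common restriction to $\ell$. The sections whose direction has kernel $q$ may be viewed inside the $2$-cover $X$ of $\res(q)$. They exist by (K2). A section $\tau$ of nonzero direction restricts to a section over the Petersen graph of each point $a$ of $Y$, and we write $\phi(a,\tau)$ for its value of $\phi$.

\smallskip
\emph{Step 2: the sum $\Phi(a,\tau)=\phi(a,\tau)+\phi(\zeta a,\tau)+\phi(\zeta^2a,\tau)$ does not depend on $a$.}
We work in $X$, where $\zeta$ extends to an automorphism by (K4). The sections over $Y$ of the given direction restrict at $a$ to sections lying in two cosets of the cycle space. By (R1), $\phi$ is affine on each coset, with the same linear part. So it is affine on their union. Therefore
\[
\Phi(a,\tau)=\phi(a,\bar\tau),\qquad \bar\tau=\tau+\zeta\tau+\zeta^2\tau .
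\]

The section $\bar\tau$ is $\zeta$-invariant. It therefore descends to a section of nonzero direction over the residue $\G(M_{22})$ of a point $p$ of $\G(Co_2)$. By (K2) there are $2^{11}$ such sections. Each of them singles out, on every line through $p$, the point at which it vanishes. So by (K4) the group $2^{10}$ acts freely on them, with two orbits. Consequently the stabilizer of $\bar\tau$ induces at least $M_{22}$ on the residue of $p$, and is transitive on its points. Hence $\phi(a,\bar\tau)$ does not depend on $a$.

\smallskip
\emph{Step 3.}
Take sections $\tau_1,\tau_2,\tau_3$ over $Y$ with sum $0$ and with the three nonzero directions. By Lemma~\ref{omega}, $\sum_i\phi(a,\tau_i)$ is the value of $\omega$ at the point of the plane $a$ where all the $\tau_i$ vanish. This point is not on $\ell$, so
\[
\lambda(a)+\varepsilon=\sum_i\phi(a,\tau_i).
\]
Adding over $a,\zeta a,\zeta^2a$ gives $\lambda(a)+\varepsilon=\sum_i\Phi(a,\tau_i)$. By Step 2, $\lambda$ is constant on $Y$. A constant linear function is zero, and $(*)$ follows.
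\end{proof}

\section{Tilde geometries}

We need a lemma on patching local data.

\begin{lemma}\label{patch}
Let $V$ be a finite-dimensional space and $k\in\{1,2\}$. For $U\le V$ let $R(U)$ be the group of linear forms on $U$ if $k=1$, and of symmetric bilinear forms on $U$ if $k=2$. Suppose that each $U$ of dimension at most $k+2$ carries a nonempty set $F(U)$ on which $R(U)$ acts regularly. Suppose also that there are restriction maps $F(U)\to F(U')$, for $U'\le U$, which compose and are equivariant for restriction of forms. Then:
\begin{itemize}
\item[(a)] every compatible family $f_U\in F(U)$, $\dim U\le k+1$, extends uniquely to the subspaces of dimension $k+2$;
\item[(b)] a compatible family exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\dim U=k+2$, and compare the family with any element of $F(U)$. The differences are compatible forms on the proper subspaces of $U$. They are the restrictions of a unique form on $U$, since additivity is checked on $k+1$ vectors at a time.

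(b) Write $V=H\oplus\la e\ra$. By induction take a compatible family on $H$, and choose $f_e\in F(\la e\ra)$. For $U\le H$ with $\dim U\le k+1$, let $E(U)$ be the set of elements of $F(U\oplus\la e\ra)$ which restrict to $f_U$ and $f_e$. If $k=1$, this set has one element. If $k=2$, the linear forms on $U$ act regularly on it, so the case $k=1$ gives a compatible choice in the sets $E(U)$. Every subspace of $V$ of dimension at most $k+1$ lies in one of the spaces $U\oplus\la e\ra$. Restrict the chosen elements and apply (a).
\end{proof}

The next proof passes from a thick geometry to a thin one. This is the idea of Ivanov's densely embedded subgraphs \cite{Iv2}, used here without a group.

\begin{proposition}\label{co1}
A $T$-geometry whose residues of rank $4$ are all $2$-covered by $\G(Co_1)$ has rank at most $5$.
\end{proposition}

\begin{proof}
A \emph{selection} on $U\le V(x)$ chooses a neighbour $\beta(u)$ of $x$ on each edge $u\in U^\#$, so that on each $2$-space of $U$ the choice comes from an admissible subgraph. By (K5), any two selections on $U$ differ by a linear form. Moreover, if $\dim U=4$, then selections exist, and each lifts in $\G(Co_1)$ to the selection given by a conjugate of $\G(Co_2)$. By Lemma~\ref{patch} with $k=1$, there are selections on the whole of $V(x)$.

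We build a $P$-system on the pairs $(x,\beta)$, where $\beta$ is a selection on $V(x)$. Let $u\in V(x)^\#$ and $y=\beta(u)$. For each $2$-space $L\ni u$, the admissible subgraph of $\Sigma(x,L)$ determined by $\beta$ passes through $y$. It chooses neighbours of $y$ on the edges in $L_y$. Together these choices define a function $\beta'$ on $V(y)^\#$.

On any $4$-space containing $u$, both $\beta$ and $\beta'$ are given by the same copy of $\G(Co_2)$ in the $2$-cover. Hence $\beta'$ is a selection. We put $(x,\beta)^u=(y,\beta')$. This relation is symmetric.

Carry $\beta$ around a cycle of the admissible subgraph which it determines in $\Sigma(x,L)$. On any $4$-space containing $L$ it is given throughout by one copy of $\G(Co_2)$, in which the cycle closes. So $\beta$ returns to itself, and we have a $P$-system.

For the same reason, each residue of rank $4$ of this system has a common $2$-cover with $\G(Co_2)$. So the system is regular by Proposition~\ref{m22}, and $\omega$ is constant on it. Now apply Theorem~\ref{cube}.
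\end{proof}

\begin{proposition}\label{sympl}
A $T$-geometry $\G$ of rank $n\ge4$ whose residues of rank $4$ are all $2$-covered by $T_0(4)$ is $2$-covered by $T_0(n)$.
\end{proposition}

\begin{proof}
Let $x_0$ be a vertex of $T_0(n)$, let $x$ be a vertex of $\G$, and let $\alpha:V(x_0)\to V(x)$ be a linear isomorphism. For $U\le V(x_0)$ of dimension at most $4$, let $F(U)$ be the set of $2$-coverings $\Sigma(x_0,U)\to\Sigma(x,\alpha U)$ which send $x_0$ to $x$ and induce $\alpha$ on $U$. In ranks at most $2$ we take isomorphisms. By the hypothesis and (K1), these sets satisfy the assumptions of Lemma~\ref{patch} with $k=2$.

A \emph{germ} at $x_0$ consists of such $x$ and $\alpha$, together with a compatible family $f_U\in F(U)$. By the lemma, germs exist. A germ is determined by $x$, $\alpha$ and the $f_U$ with $\dim U\le2$, since a bilinear form is determined by its restrictions to $2$-spaces.

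We continue a germ to a neighbour $y_0$ of $x_0$ on an edge $u$. The maps $f_U$ with $u\in U$ all send $y_0$ to the same vertex $y$. They induce linear maps on the spaces $U_{y_0}$, and these fit together to an isomorphism $V(y_0)\to V(y)$. Every subspace of $V(y_0)$ of dimension at most $3$ lies in one of the spaces $U_{y_0}$. Restricting the $f_U$ and applying Lemma~\ref{patch}(a), we obtain a germ at $y_0$. It is the unique germ there with the same maps $f_U$ for all $U\ni u$.

Continuation along a path in a residue $\Sigma(x_0,L)$ of rank $2$ does not change the maps $f_U$ with $U\ge L$. These maps determine the germ, because every $2$-space lies with $L$ in a space of dimension at most $4$. So continuation around a closed path in such a residue is trivial.

Consider now the pairs consisting of a chamber of $T_0(n)$ and a germ at its vertex. By the last paragraph they form a $2$-cover of the chamber system of $T_0(n)$. The germs map this system onto the chamber system of $\G$ by a $2$-covering. By (K1) each connected component is isomorphic to the chamber system of $T_0(n)$. This gives the required $2$-covering.
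\end{proof}

\section{Conclusion and applications}

\begin{proof}[Proof of the Main Theorem]
If $\G$ were a $P$-geometry, it would be regular with constant $\omega$, by Propositions \ref{m22} and~\ref{constant}. This contradicts Theorem~\ref{cube}. So $\G$ is a $T$-geometry, and each residue of rank $4$ is $2$-covered by $\G(Co_1)$ or by $T_0(4)$.

In the two cases the residues of rank $3$ inside it have the nonisomorphic universal $2$-covers $\G(M_{24})$ and $T_0(3)$. By connectedness, the same case occurs throughout $\G$. Proposition~\ref{co1} excludes the first case, and Proposition~\ref{sympl} settles the second.
\end{proof}

Corollary~\ref{local} follows at once. Theorem~\ref{uniform} follows from Proposition~\ref{m22} and Theorem~\ref{cube}, since $\omega$ is an isomorphism invariant.

\subsection*{Axiomatic consequences}
The Main Theorem turns characterizations in rank $4$ into bounds on the rank. For example, a $P$-geometry whose residues of rank $4$ satisfy the hypotheses of \cite{CS} has rank at most $5$. By Theorem~\ref{uniform}, so does a $P$-geometry whose residues of rank $3$ satisfy the axioms of \cite{HS} and whose residues of rank $4$ are pairwise isomorphic. No group occurs in these hypotheses.

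\subsection*{Rank three}
The last proof follows the directions in which a geodesic can be prolonged, in the manner of Weetman \cite{Wee}.

\begin{proof}[Proof of Theorem~\ref{finite}]
Fix a vertex $x_0$. Call a vector $u\in V(z)^\#$ \emph{up} or \emph{down} if $z^u$ is respectively farther from or nearer to $x_0$ than $z$. An \emph{ascending} path is one along which the distance from $x_0$ increases at each step.

An ascending path $p,q,r$ lies in a unique Petersen residue $\Sigma(p,L)$. There the other two neighbours of $r$ are matched by edges with the other two neighbours of $p$. Hence:
\begin{itemize}
\item[(i)] no vector of $L_r$ is up;
\item[(ii)] if $j$ vectors of $L^\#$ are not up, then at least $j+1$ vectors of $L_r$ are down.
\end{itemize}
By (i), every vertex at distance at least $2$ from $x_0$ has a $2$-space with no up vector. Any two $2$-spaces of a $3$-space meet. So by (ii), $L_r$ contains at least two down vectors whenever $r$ is at distance at least $4$.

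Suppose that $x_0,x_1,\dots,x_9$ is ascending. At $x_4$ there are two down vectors spanning a $2$-space with no up vector. The edge $u$ from $x_4$ to $x_5$ is not in this $2$-space. So at $x_5$ there are two different $2$-spaces through $u$, each with two down vectors and no up vector. In other words, $V(x_5)$ has a basis $u,a,b$ of down vectors such that $u+a$ and $u+b$ are not up.

The edge $e$ to $x_6$ is therefore $u+a+b$ or $a+b$. In the first case every $2$-space through $e$ contains a down vector. By (i), $x_6$ then has no up vector, which is false. So $e=a+b$. The spaces $\la e,a\ra$ and $\la e,u\ra$ contain down vectors. By (i), the path $x_5,x_6,x_7$ must lie in the residue of the third space, $\la u+a,u+b\ra$.

By (ii), all three nonzero vectors of the corresponding $2$-space at $x_7$ are down. So every $2$-space through the edge from $x_7$ to $x_8$ contains a down vector. By (i), $x_8$ has no up vector, a contradiction.

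The derived graph has valency $7$, so its size is bounded.
\end{proof}

The bound $8$ is attained by $\G(3\cdot M_{22})$; see \cite[\S11.4]{BCN}.

\end{document}
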